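\documentclass[journal,11pt,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\lcm}{lcm}

\title{A Degree Argument for Private Information Retrieval from Coded Storage with Colluding, Byzantine, and Unresponsive Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Private Information Retrieval (PIR) from an $[n,k]$ Reed--Solomon coded system with $t$ colluding, $b$ byzantine, and $r$ unresponsive servers is revisited. Tajeddine, Gnilke, Karpuk, Freij-Hollanti, and Hollanti showed that the rate $\frac{n-r-(k+t+2b-1)}{n-r}$ is achievable whenever it is positive. A short proof of their theorem is given, with the same field, file size, and adversary. Their round-by-round analysis is replaced by one observation: the degree of the difference of two files singles out a round in which those files cannot be confused. Efficient decoding and symmetric PIR each follow in a few more lines.
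\end{abstract}

\section{Introduction}

Private Information Retrieval (PIR), which goes back to Chor et al.~\cite{chor}, lets a user download one of $M$ stored files while hiding which one it is. Here the files are encoded across $n$ servers by a Reed--Solomon code of dimension $k$. Any $t$ servers may pool their queries, up to $b$ may answer falsely, and up to $r$ may stay silent. A scheme is judged by its \emph{rate}, the number of file symbols obtained per downloaded symbol.

For replicated data ($k=1$), the capacity was found in~\cite{sunjafar} with colluding and unresponsive servers, and in~\cite{banawan} with byzantine servers as well. For Reed--Solomon coded data and $b=r=0$, the star product scheme of~\cite{freij} has rate $\frac{n-(k+t-1)}{n}$. Improving on their earlier work~\cite{isit}, Tajeddine et al.~\cite{source} proved that the rate
\begin{equation}\label{eq:rate}
R=\frac{n-r-(k+t+2b-1)}{n-r}
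\end{equation}
is achievable for all $n>k+t+2b+r-1$. Their theorem holds over every finite field with at least $n$ elements, and the faulty servers may change between rounds. Their proof follows a decoder which, in each round, cancels the symbols found so far and then corrects errors.

Successive cancellation also underlies the extensions to polynomial computation~\cite{raviv}, secure storage~\cite{jia}, and Reed--Muller codes~\cite{saarela}. Zhu et al.~\cite{zhu} reach~\eqref{eq:rate} without cancellation, but over a larger field. Recently, Sun and Zhang~\cite{sunzhang} determined the capacity of linear, full support-rank schemes when $n-r-2b\geq kt$, and it tends to~\eqref{eq:rate} as $M\to\infty$. The present paper concerns achievability only, and does not address the capacity conjectures of~\cite{source}.

{\em Main Contributions:}
We give a short, self-contained proof of the theorem of~\cite{source} in its full generality. The queries are those of~\cite{source}, and the privacy argument is the standard one~\cite{shamir,freij}. Our contribution is the proof of correctness, which takes up most of the argument in~\cite{source}. We compare two possible files in a single round, and count the roots of one polynomial. This needs no induction over the rounds, no decoding algorithm, and no field elements other than the evaluation points. As a complement, we show that when $n>k+t+2b+r$, different queries make the rounds separately decodable without enlarging the field.

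\section{System Model}

\subsection{Reed--Solomon Coded Storage}

Fix a finite field $\F$ and distinct elements $\alpha_1,\ldots,\alpha_n\in\F$. Write $\F[z]^{<k}$ for the polynomials of degree less than $k$. File $m\in\{1,\ldots,M\}$ consists of $L$ \emph{stripes} of $k$ symbols, which we regard as polynomials
\[
f^m_0,\ldots,f^m_{L-1}\in\F[z]^{<k}.
\]
Server $j$ holds the values $f^m_\ell(\alpha_j)$ for all $m$ and $\ell$. Each stripe is thus stored as a word of the Reed--Solomon code $RS[n,k]$. Generalized Reed--Solomon codes reduce to this case, since each server can divide its contents by its column multiplier.

Negative powers of $z$ will occur in some formulas, although they are never evaluated. The \emph{degree} of such an expression is the largest exponent with a non-zero coefficient, and $\deg 0=-\infty$.

\subsection{Retrieval, Privacy, and Rate}

The user wants file $i$. Retrieval is divided into $S$ \emph{rounds}, numbered $s=0,\ldots,S-1$. In each round, every server is sent a vector in $\F^{LM}$ and is asked for the inner product of that vector with its contents. In each round, at most $r$ responses are missing and at most $b$ of the others are wrong. The faults are otherwise arbitrary, and their positions may vary with the round.

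A scheme is \emph{correct} if, for all files, queries, and faults, file $i$ is a fixed function of the received symbols. It is \emph{$t$-private} if the joint distribution of all queries sent to any $t$ servers does not depend on $i$. Its \emph{rate} is $\frac{Lk}{S(n-r)}$. Throughout, $k,t\geq1$ and $b,r\geq0$.

\begin{table}[h]
\centering
\caption{Nomenclature}
\begin{tabular}{|c|l|}
\hline
$n$, $k$ & Length and dimension of the storage code\\\hline
$t$, $b$, $r$ & Bounds on colluding, byzantine, and unresponsive servers\\\hline
$M$, $L$, $S$ & Numbers of files, stripes per file, and rounds\\\hline
$w=k+t-1$ & Coefficients of a response given up to interference\\\hline
$\rho=n-w-2b-r$ & File symbols gained per round\\\hline
\end{tabular}
\end{table}

\section{A Degree Argument for Colluding Byzantine Servers}

\subsection{A Small Example}

The whole argument is already visible in the following case.

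\begin{example}
Take $n=|\F|=8$, $k=3$, and $t=b=r=1$, with $L=2$ stripes and $S=3$ rounds. Write the desired file as
\[
F=f^i_0+z^3f^i_1=c_0+c_1z+\cdots+c_5z^5 .
\]
In every round, each stripe of each file is queried with a fresh random constant. To the queries for $(f^i_0,f^i_1)$ the user adds $(z^3,z^6)$ in round $0$, $(z,z^4)$ in round $1$, and $(0,z^2)$ in round $2$. Server $j$ receives the values of the queries at $\alpha_j$. Its correct responses are then the values at $\alpha_j$ of
\begin{align*}
A_0&=*+c_0z^3+c_1z^4+c_2z^5+c_3z^6+c_4z^7+c_5z^8,\\
A_1&=*+c_2z^3+c_3z^4+c_4z^5+c_5z^6,\\
A_2&=*+c_4z^3+c_5z^4,
\end{align*}
where each $*$ stands for some polynomial of degree at most $2$.

Consider two possible values of the file, and the last coefficient in which they differ. In one of the three rounds, this coefficient multiplies $z^3$ or $z^4$. The two response polynomials of that round differ by a polynomial of degree $3$ or $4$, so they agree at no more than four servers. If each matched six of seven received symbols, they would agree at five or more servers. Hence only one file fits what the user receives, and the rate is $\frac{6}{3\cdot7}=\frac27$.
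\end{example}

\subsection{The General Proof}\label{sec:proof}

Let $w=k+t-1$ and $\rho=n-w-2b-r$.

\begin{theorem}[Tajeddine et al.~\cite{source}]\label{thm:main}
Suppose that $n>k+t+2b+r-1$, that is, $\rho\geq1$. For every $[n,k]$ Reed--Solomon storage code and every number of files, there is an explicit, correct, $t$-private scheme of rate~\eqref{eq:rate}, with $L=\lcm(\rho,k)/k$ stripes and $S=\lcm(\rho,k)/\rho$ rounds.
\end{theorem}

\begin{proof}
The $Lk=S\rho$ symbols of the desired file are the coefficients of
\[
F=\sum_{\ell=0}^{L-1}z^{\ell k}f^i_\ell\ \in\ \F[z]^{<S\rho}.
\]

\emph{Queries.} For all $m,\ell,s$, the user draws independent uniform polynomials $d^m_{\ell,s}\in\F[z]^{<t}$ and sets
\begin{equation}\label{eq:query}
q^m_{\ell,s}=d^m_{\ell,s}+
\begin{cases}
z^{w-s\rho+\ell k}&\text{if $m=i$ and $w-s\rho+\ell k\geq0$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In round $s$, server $j$ is sent the values $q^m_{\ell,s}(\alpha_j)$.

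\emph{Responses.} The correct response of server $j$ is $A_s(\alpha_j)$, where $A_s=\sum_{m,\ell}q^m_{\ell,s}f^m_\ell$. We have
\begin{equation}\label{eq:key}
\deg\bigl(A_s-z^{w-s\rho}F\bigr)<w .
\end{equation}
Indeed, this difference is the sum of the products $d^m_{\ell,s}f^m_\ell$ and of terms $-z^ef^i_\ell$ with $e<0$, and each of these has degree at most $k+t-2$.

\emph{Correctness.} Say that $G\in\F[z]^{<S\rho}$ \emph{fits} if, for every $s$, some $B_s\in\F[z]$ with $\deg(B_s-z^{w-s\rho}G)<w$ matches all but at most $b$ of the symbols received in round $s$. This depends only on the received symbols, and $F$ fits by~\eqref{eq:key}. Suppose that some $G\neq F$ also fits. Divide the degree of $F-G$ by $\rho$:
\[
\deg(F-G)=s\rho+a,\qquad 0\leq s<S,\quad 0\leq a<\rho .
\]
For this $s$, the expression $z^{w-s\rho}(F-G)$ has degree $w+a$, and $A_s-B_s$ differs from it only in degrees below $w$. Thus $A_s-B_s$ is a non-zero polynomial of degree
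\[
w+a<w+\rho=n-r-2b .
\]
But at least $n-r$ symbols were received in round $s$, and each of $A_s$ and $B_s$ misses at most $b$ of them. So $A_s-B_s$ has at least $n-r-2b$ roots, a contradiction. The user therefore recovers $F$ as the only polynomial that fits.

\emph{Rate and privacy.} The rate is $\frac{Lk}{S(n-r)}=\frac{\rho}{n-r}$, which is~\eqref{eq:rate}. Evaluation at $t$ distinct points is a bijection $\F[z]^{<t}\to\F^t$. Hence the values of all the $d^m_{\ell,s}$ at any $t$ servers form a uniform vector in $\F^{tLMS}$. The queries to these servers are a fixed translate of that vector, so they are uniform for every $i$.
\end{proof}

\section{Comparison with Earlier Proofs and Two Variants}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Comparison with Proofs by Successive Cancellation}

The closest work is~\cite{source}. After the stripes and rounds are numbered in reverse, its queries have the same distribution as~\eqref{eq:query}: it omits the monomials of degree below $t$, but these are absorbed by $d^m_{\ell,s}$ anyway. Its proof determines which stripes take part in each round, and splits the partly retrieved stripe of the first round into two pieces. It then defines blocks $h^{i,(s)}$ recursively, decodes each block in a coset of a Reed--Solomon code determined by the earlier blocks, and finally shows that the blocks make up the file. The polynomial $F$ and the case $s=0$ of~\eqref{eq:key} appear in that final step, and we take them from there.

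Our proof starts from $F$, checks~\eqref{eq:key} directly for all rounds, and applies the classical minimum distance principle to the scheme as a whole. A response may have degree $n$ or more, which is why a decoder has to cancel known terms. When two files are compared, the terms they share drop out by themselves. There is then no need to record what is known at which stage, and none of the steps listed above is required.

Raviv and Karpuk~\cite{raviv} also analyze a decoder round by round, and negative powers of $z$ already appear in their responses. Jia and Jafar~\cite{jia} combine successive cancellation with the invertibility of a Cauchy--Vandermonde matrix, using $\rho$ field elements besides the $\alpha_j$. Both papers treat more general problems than the one considered here.

The efficient decoder of~\cite{source} can also be read off from~\eqref{eq:key}. For $s=S-1,\ldots,0$, let $H$ be the part of $F$ of degree at least $(s+1)\rho$. It is zero at the first step and already known at the later ones. By~\eqref{eq:key}, $A_s-z^{w-s\rho}H$ is a polynomial of degree less than $n-r-2b$, and its coefficients in degrees $w,\ldots,w+\rho-1$ are the next $\rho$ coefficients of $F$. The user knows its values up to $b$ errors and $r$ erasures, so one Reed--Solomon decoding recovers it.

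\subsection{A Variant with Separately Decodable Rounds}

The scheme of Zhu et al.~\cite{zhu} avoids cancellation by making every round a word of $RS[n,n-r-2b]$. It is built on an $L\times k$ array of auxiliary field elements subject to several distinctness conditions, Lagrange polynomials, and generalized Cauchy matrices. It takes $|\F|\geq n+\max\{k,\rho\}$, so it does not cover all of Theorem~\ref{thm:main}.

When $\rho\geq2$, the polynomial $F$ gives separately decodable rounds over every field with $|\F|\geq n$. We use irreducible polynomials in place of auxiliary points, an idea found in other PIR settings in~\cite{kruglik,gao}. Put $N=|\F|$. There are $(N^2-N)/2$ monic irreducible quadratics and $(N^3-N)/3$ monic irreducible cubics over $\F$, and both numbers are at least $N-1\geq k\geq S$. Give each round its own quadratic $U_s$ and its own cubic $V_s$, write $\rho=2x+3y$ with integers $x,y\geq0$, and let $P_s=U_s^xV_s^y$. The $P_s$ have degree $\rho$, are pairwise coprime, and have no roots in $\F$. Replace~\eqref{eq:query} by
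\[
q^m_{\ell,s}=P_s\,d^m_{\ell,s}+
\begin{cases}
z^{\ell k}\bmod P_s&\text{if $m=i$,}\\
0&\text{otherwise.}
\end{cases}
\]
Privacy holds as before, because $P_s(\alpha_j)\neq0$. Now $\deg A_s<\rho+w=n-r-2b$, so $A_s$ can be decoded from round $s$ alone. Moreover $A_s\equiv F\pmod{P_s}$. Since $\deg F<S\rho$, the Chinese remainder theorem gives $F$.

The next example shows an obstacle to this approach when $\rho=1$. The proof in Section~\ref{sec:proof} needs no such case distinction.

\begin{example}
Let $n=|\F|\geq4$, $k=2$, $t=1$, and $2b+r=n-3$. View words as functions on $\F$, and let $\mathcal C=RS[n,2]$. Suppose that the queries are random constants, with a fixed function $u$ added for the desired stripe. The responses then lie in $\mathcal C+u\,\mathcal C$, and the interference lies in $\mathcal C$. If $\mathcal C+u\,\mathcal C$ corrects $b$ errors and $r$ erasures, it has minimum distance at least $n-2$, and hence dimension at most $3$.

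Assume that $u\notin\mathcal C$. Then $1,z,u$ is a basis, so $(z-c)u=g$ for some $c\in\F$ and $g\in\mathcal C$. Evaluating at $c$ shows that $g=\lambda(z-c)$ for some $\lambda\in\F$. Thus $u-\lambda$ is a codeword of weight one, which is impossible. Therefore $u\in\mathcal C$, and the response modulo $\mathcal C$ does not involve the constant coefficient of the desired stripe.
\end{example}

\subsection{Symmetric Retrieval}

In symmetric PIR, the responses must tell the user nothing about the files other than file $i$. As in~\cite{source}, the user follows the protocol, and the servers share one uniform polynomial $\pi_s\in\F[z]^{<w}$ per round. These polynomials are hidden from the user, and are independent of each other, the files, and the queries. With the queries~\eqref{eq:query}, server $j$ now returns $(A_s+\pi_s)(\alpha_j)$.

Inequality~\eqref{eq:key} still holds for $A_s+\pi_s$, so the proof of correctness is unchanged. By the same inequality, the coefficients of $A_s+\pi_s$ in degrees at least $w$ are determined by $F$. The lower coefficients are jointly uniform over all rounds, whatever the files and queries are. Given the queries and file $i$, the distribution of the prescribed responses therefore does not depend on the other files. (A byzantine server can always send its own contents instead, which no scheme can prevent.) The rate is still~\eqref{eq:rate}, and the servers share $k+t-1$ random symbols per round, as in~\cite{source}.

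\section{Conclusion}

The achievability theorem of Tajeddine et al.\ was proved from one degree inequality and one count of roots. The proof covers every Reed--Solomon storage code, including those with $|\F|=n$. It keeps the original numbers of stripes and rounds, and it lets the faults move between rounds. The same inequality yields the efficient decoder and the symmetric scheme.

\end{document}
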